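\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{rmk}{\medskip\noindent{\bf Remark}\ }{\hfill$\diamondsuit$\bigskip}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\mm{\mathfrak{m}}
\def\MM{\mathfrak{M}}
\def\KK{\mathscr{K}}
\def\FF{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\nn{\mathbf{n}}
\def\eps{\varepsilon}
\def\loc{\mathrm{loc}}
\def\iso{\mathrm{iso}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Mass in K\"ahler Geometry without Fall-Off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hein and LeBrun computed the mass of an asymptotically locally Euclidean K\"ahler manifold from its total scalar curvature, first Chern class, and K\"ahler class. We prove their formula assuming only that the metric tends to the Euclidean one at infinity, with no rate of convergence and no control of derivatives, and that the negative part of the scalar curvature is integrable. The mass is here Huisken's isoperimetric mass, which on an asymptotically Euclidean manifold records the positive part of the formula. If the scalar curvature is integrable, the optimal fall-off turns out to hold automatically, in the mean, and the formula also computes the averaged ADM mass in every chart up to the sharp threshold. The K\"ahler positive mass theorem and Penrose inequality follow with no fall-off or integrability hypothesis.
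\end{abstract}

Let us call a complete connected non-compact Riemannian manifold $(M^n,g)$ {\em $C^0$-asymptotically locally Euclidean} (or {\em $C^0$-ALE}\,) if the complement of some compact set has finitely many components, each identified with the quotient of the exterior of a ball in $\RR^n$ by a finite group $\Gamma\subset\mathbf{O}(n)$ acting freely on the unit sphere, so that
\begin{equation}\label{czero}
g_{jk}(x)\longrightarrow\delta_{jk}\qquad\mbox{as }\varrho=|x|\to\infty .
\end{equation}
If the groups are trivial, we say that $M$ is {\em $C^0$-AE}. Metrics and charts are taken to be smooth, but nothing is assumed about the speed of convergence in \eqref{czero}, or about any derivative of $g$.

The ADM mass of an end is the limit, when there is one, of
$$
\mm_\varrho=\frac{1}{2(n-1)|S^{n-1}|}\int_{S_\varrho/\Gamma}\left[g_{k\ell,k}-g_{kk,\ell}\right]\nn^\ell\,d\mathfrak{a}_E ,
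$$
where $\nn$ and $d\mathfrak a_E$ are the Euclidean unit normal and area element of the coordinate sphere $S_\varrho$. Bartnik \cite{bartnik} and Chru\'sciel \cite{chrusciel} showed that this limit is a geometric invariant if the scalar curvature $s$ is integrable and the metric falls off fast enough. Chru\'sciel's version of the latter condition is
\begin{equation}\label{classical}
g_{jk}-\delta_{jk}=O(\varrho^{-\tau}),\qquad g_{jk,\ell}=O(\varrho^{-\tau-1}),\qquad \tau>\tfrac{n-2}{2}.
\end{equation}
When $(M,g,J)$ is K\"ahler, of complex dimension $m=n/2\geq2$, Hein and LeBrun \cite[Theorem C]{HL} discovered that the mass is equal to
\begin{equation}\label{formula}
\MM:=-\frac{\langle\clubsuit(c_1),[\omega]^{m-1}\rangle}{(2m-1)\pi^{m-1}}+\frac{(m-1)!}{4(2m-1)\pi^m}\int_M s\,d\mu ,
\end{equation}
where $\clubsuit$ inverts the natural isomorphism $H^2_c(M)\to H^2(M)$. For $m=2$ they needed somewhat more than \eqref{classical}, but LeBrun \cite{lebrun} later showed that \eqref{classical} suffices. The formula has since been extended to asymptotically conical manifolds by Q.~Yao \cite{yao} and to almost-K\"ahler manifolds by Ghosh \cite{ghosh}. All of these results require $\tau>(n-2)/2$, together with corresponding bounds on derivatives.

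The expression \eqref{formula}, however, makes no reference to fall-off. It defines an element of $(-\infty,+\infty]$ on any $C^0$-ALE K\"ahler manifold for which $s_-=\max(-s,0)$ is integrable. There is also a notion of mass, due to Huisken \cite{huisken}, that makes no reference to fall-off. Suppose that $M$ has one end. Given a bounded open set $\Omega$ with smooth boundary, define its {\em area radius} $r$ by $\Vol(\partial\Omega)=|S^{n-1}|r^{n-1}/|\Gamma|$, and put
$$
\mm(\Omega)=\frac{2}{|S^{n-1}|\,r^2}\left(\Vol(\Omega)-\frac{|S^{n-1}|}{n|\Gamma|}\,r^n\right).
$$
The {\em isoperimetric mass} is
$$
\mm_\iso(M,g)=\sup_{\{\Omega_i\}}\ \limsup_{i\to\infty}\ \mm(\Omega_i),
$$
the supremum being taken over all exhaustions of $M$ by such sets. Our main result is that these two quantities still agree.

\begin{main}\label{A}
Let $(M,g,J)$ be a $C^0$-ALE K\"ahler manifold of complex dimension $m\geq2$. Then $M$ has exactly one end. If $s_-\in L^1$, then
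$$
\mm_\iso(M,g)=-\frac{\langle\clubsuit(c_1),[\omega]^{m-1}\rangle}{(2m-1)\pi^{m-1}}+\frac{(m-1)!}{4(2m-1)\pi^m}\int_M s\,d\mu
$$
in $(-\infty,+\infty]$, unless $\Gamma$ is trivial and the right-hand side is negative, in which case $\mm_\iso(M,g)=0$.
\end{main}

The exceptional case comes from Huisken's definition, which permits off-center balls when $\Gamma$ is trivial; this effect was observed in dimension three by Jauregui, Lee, and Unger \cite{JLU}. The hypothesis on $s_-$ cannot be dropped: the Appendix gives a $C^0$-AE K\"ahler metric with $s\leq0$ and $\mm_\iso=+\infty$.

Theorem \ref{A} is not a matter of finding a better chart and quoting \cite{HL}. Indeed, the Appendix also gives examples with $s\in L^1$ for which no chart has $g-\delta=O(\varrho^{-\tau})$ for any $\tau>0$. What is true is that the K\"ahler condition enforces the best possible fall-off {\em in the mean}, by which we mean after averaging absolute values over the annuli $r\leq|z|\leq2r$.

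\begin{main}\label{B}
Let $(M^{2m},g,J)$ be a $C^0$-ALE K\"ahler manifold with $s\in L^1$. Then the universal cover of its end carries $\Gamma$-equivariant harmonic coordinates $z$ at infinity, with values in $(\CC^m,J_0,\omega_0)$, in which $J=J_0+O(|z|^{1-2m+\eps})$ pointwise for every $\eps>0$, while
$$
\omega=\omega_0+\frac{(2m-1)|\Gamma|\,\MM}{4(m-1)}\;d\left(\frac{J_0\,d|z|^2}{|z|^{2m-2}}\right)+o(|z|^{2-2m}),\qquad g_{jk,\ell}=O(|z|^{1-2m})
$$
in the mean.
\end{main}

For scalar-flat metrics already assumed to decay at a rate $\tau>m-1$, with many derivatives, a pointwise expansion of this type is due to Yao \cite{yao}.

We can also return to the ADM integrals themselves. When there is no control on derivatives it is natural to average these over the radius, as in the work of Burkhardt-Guim \cite{BG}.

\begin{main}\label{C}
Let $(M^{2m},g,J)$ be a $C^0$-ALE K\"ahler manifold with $s\in L^1$. In any chart satisfying \eqref{czero} in which $|g-\delta|^2=o(\varrho^{2-2m})$ in the mean, we have
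$$
\lim_{r\to\infty}\int_0^\infty\chi(t)\,\mm_{tr}\,dt=\MM
$$
for every $\chi\in C_c^\infty(0,\infty)$ with $\int\chi=1$.
\end{main}

This applies in particular if $g-\delta=o(\varrho^{1-m})$, so for smooth metrics it contains the mass formulas of \cite{HL,lebrun}. It becomes false, even for flat $\CC^m$, if $o$ is replaced by $O$.

Finally, we remove the fall-off and integrability hypotheses from Theorems D and E of \cite{HL}.

\begin{main}[Penrose Inequality and Positive Mass Theorem]\label{D}
Let $(M^{2m},g,J)$ be a $C^0$-AE K\"ahler manifold with $s\geq0$. Then $(M,J)$ has a compact effective canonical divisor $\sum n_jD_j$, which is zero only if $(M,J)\cong\CC^m$, and
$$
\mm_\iso(M,g)\geq\frac{(m-1)!}{(2m-1)\pi^{m-1}}\sum_j n_j\Vol(D_j).
$$
Equality holds exactly when $s\equiv0$. Moreover, $\mm_\iso(M,g)=0$ if and only if $(M,g)$ is Euclidean space.
\end{main}

For comparison, the Riemannian theory of the isoperimetric mass is mostly three-dimensional. There, when $s\geq0$, it agrees with the ADM mass \cite{JL,BFM}, and Benatti and Fogagnolo \cite{BF} have identified it with the $C^0$ mass of Mazurowski and X.~Yao \cite{MY} when $g-\delta=O(\varrho^{-\tau})$, $\tau>1/2$. In higher dimensions, Eichmair and Metzger \cite{EM} treat the isoperimetric problem for metrics asymptotic to Schwarzschild, Chu, Lee, and Wan \cite{CLW} prove rigidity for metrics decaying faster than Schwarzschild, and Burkhardt-Guim \cite{BG2} proves a positive mass theorem for continuous metrics uniformly close to Euclidean space. We use none of these results.

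The idea of the proof is that, on a K\"ahler manifold, the scalar curvature controls the volume form, and the volume form controls the metric, through equations involving only $d$ and the Hodge star. Such equations can be estimated using \eqref{czero} alone. We set up these estimates in \S\ref{hodge}, build harmonic coordinates in \S\ref{harmonic}, and show in \S\ref{complex} that these coordinates are nearly holomorphic. Theorems \ref{B} and \ref{C} are proved in \S\ref{falloff}, Theorem \ref{A} in \S\ref{massformula}, and Theorem \ref{D} in \S\ref{positive}.

\section{Hodge Theory at Infinity}\label{hodge}

Throughout, $n=2m\geq4$. For a ball $B=B(a,r)\subset\RR^n$ we write $tB=B(a,tr)$ and $\langle B\rangle=|a|+r$, and we set $B_r=B(0,r)$. The mean of $f$ over a set $U$ is $f_U$, and $\|f\|_{p,U}=((|f|^p)_U)^{1/p}$ is the {\em averaged} $L^p$ norm. We write
$$
f=O_*(\varrho^b)
$$
if $\|f\|_{q,B(a,1)}=O(|a|^{b+\eps})$ as $a\to\infty$, for all $q<\infty$ and $\eps>0$. Since $q$ is arbitrary, it is equivalent to require $\|f\|_{q,B_{2R}-B_R}=O(R^{b+\eps})$ for all $q$ and $\eps$. By H\"older's inequality, these exponents add under multiplication.

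For $1<p<\infty$ and $0<b<n$, let $X^{p,b}$ be the Banach space with norm
$$
\|f\|_{p,b;B}=\sup_{j\geq0}2^{jb}\|f\|_{p,U_j},\qquad U_0=B,\quad U_j=2^jB-2^{j-1}B .
$$
Different balls give equivalent norms. Let $\Pi$ be the Euclidean Hodge projection onto exact forms. This is a Calder\'on-Zygmund operator, and it is bounded on $X^{p,b}$ with norm independent of $B$. Indeed, if $\|f\|_{p,b;B}=1$, the contribution of $f|_{U_k}$ to $\|\Pi f\|_{p,U_j}$ is at most $C2^{-jb}$ when $|j-k|\leq1$, by $L^p$-boundedness, and at most $C\min(1,2^{(k-j)n})2^{-kb}$ otherwise, by the size of the kernel.

In what follows, $\star$ is the Hodge star of $g$, and $\gamma$ and $\phi$ are smooth forms of degrees $k-1$ and $k$, where $k=1$ or $2$.

\begin{lem}\label{local}
Let $1<p<\infty$, and suppose that $|g-\delta|\leq\eps(n,p)$ on the closure of $2B$, where $B$ has radius $r$. If $d\star(d\gamma-\phi)=0$ there, then
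$$
\|d\gamma\|_{p,B}\leq C\left(r^{-1}\|\gamma\|_{1,2B}+\|\phi\|_{p,2B}\right).
$$
\end{lem}
\begin{proof}
Write $\star=\star_\delta(I-\mathcal E)$, so that $|\mathcal E|\leq C|g-\delta|$. The equation becomes
\begin{equation}\label{flatform}
d\star_\delta(d\gamma-\psi)=0,\qquad\psi=\mathcal E\,d\gamma+(I-\mathcal E)\phi .
\end{equation}
Thus $d\gamma-\Pi(1_{2B}\psi)$ has Euclidean-harmonic components on $2B$, and on $B$ it equals its convolution with a radial mollifier of radius $r$. Moving the derivative from $\gamma$ to the mollifier gives
$$
\|d\gamma\|_{p,B}\leq C\eps\|d\gamma\|_{p,2B}+C\left(r^{-1}\|\gamma\|_{1,2B}+\|\phi\|_{p,2B}\right).
$$
Apply this to all balls $B'$ with $4B'\subset2B$, multiply by $(r')^{n+1}$, and take the supremum. Since $2B'$ is covered by boundedly many such balls of radius $r'/2$, the first term on the right can be absorbed when $\eps$ is small.
\end{proof}

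\begin{lem}\label{global}
Let $g$ be a metric on $\RR^n$ satisfying \eqref{czero}. Suppose that $d\star(d\gamma-\phi)=0$, that $\|\gamma\|_{1,B_R}=O(R^{1/2})$, and that $\phi\in X^{p,b}$. Then, for every ball $B$,
$$
\|d\gamma\|_{p,b;B}\leq C\,\big\|\,|\phi|+1_{\mathbf K}|d\gamma|\,\big\|_{p,b;B},
$$
where $C$ and the compact set $\mathbf K$ depend only on $g$, $p$, and $b$.
\end{lem}
\begin{proof}
Lemma \ref{local}, applied to the balls $B(a,|a|/4)$, shows that $d\gamma\in X^{p,b'}$, where $b'=\min(b,1/2)$. With $\psi$ as in \eqref{flatform}, the form $d\gamma-\Pi\psi$ is harmonic and decays in the mean, and so vanishes. Hence
$$
(I-\Pi\,1_{\RR^n-\mathbf K}\,\mathcal E)\,d\gamma=\Pi\left(1_{\mathbf K}\mathcal E\,d\gamma+(I-\mathcal E)\phi\right).
$$
For large $\mathbf K$, the operator on the left is inverted by its Neumann series on both $X^{p,b'}$ and $X^{p,b}$, uniformly in $B$.
\end{proof}

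If $d\star(d\gamma-\phi)$ merely has compact support, we can make it vanish by adding a smooth form to $\phi$. When $k=2$ this correction can be taken to have compact support, because $H_c^{n-1}(\RR^n)=0$. When $k=1$, the Newtonian potential provides a correction which is $O(\varrho^{1-n})$. This proves:

\begin{cor}\label{decay}
Let $g$, $\gamma$, $\phi$ be defined outside a ball, with $g\to\delta$ and $\|\gamma\|_{1,B_{2R}-B_R}=O(R^{1/2})$.
\begin{enumerate}[{\rm(i)}]
\item If $k=2$ and $d\star d\gamma=0$, then $d\gamma=O_*(\varrho^{-n})$.
\item If $k=1$, $d\star(d\gamma-\phi)=0$, and $\phi=O_*(\varrho^{1-n})$, then $d\gamma=O_*(\varrho^{1-n})$.
\end{enumerate}
\end{cor}

Now let $(M,g,J)$ be a $C^0$-ALE K\"ahler manifold. We set $J\phi=-\phi\circ J$ on $1$-forms, and $d^c=Jd$ on functions. For a $1$-form $\phi$ and a primitive $(1,1)$-form $\sigma$, we have
\begin{equation}\label{stars}
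\star\phi=J\phi\wedge\frac{\omega^{m-1}}{(m-1)!},\qquad\star\sigma=-\sigma\wedge\frac{\omega^{m-2}}{(m-2)!}.
\end{equation}
In particular, $d^cv$ is always co-closed, $dd^cv$ is primitive if $v$ is harmonic, and closed primitive $(1,1)$-forms are co-closed.

\begin{lem}\label{vanish}
Let $\gamma$ be a real $1$-form on $M$ such that $\|\gamma\|_{p,B_{2R}-B_R}=O(R^{1/2})$ on each end, for some $p>1$. If $d\gamma$ is a primitive $(1,1)$-form, then $d\gamma=0$.
\end{lem}
\begin{proof}
Corollary \ref{decay} gives $d\gamma=O_*(\varrho^{-n})$. If $\chi$ cuts off between the radii $R$ and $2R$, then \eqref{stars} and Stokes' theorem give
$$
\int\chi|d\gamma|^2d\mu\leq C\int|d\chi||\gamma||d\gamma|\,d\mu=O(R^{-1/2+\eps}).
$$
Now let $R\to\infty$.
\end{proof}

Since $g$ is uniformly equivalent to a metric which is Euclidean on the ends, the Sobolev inequality $\|w\|_{L^{2n/(n-2)}}\leq C\|dw\|_{L^2}$ holds on $C_c^\infty(M)$, and hence on its completion $\dot W^{1,2}$ in the norm $\|dw\|_{L^2}$. The first assertion of Theorem \ref{A} now follows by an argument in the spirit of Li \cite{li}.

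\begin{prop}\label{oneend}
A $C^0$-ALE K\"ahler manifold has exactly one end.
\end{prop}
\begin{proof}
Otherwise, choose $v_0$ equal to $1$ far out on one end, and to $0$ far out on the others. Let $dw$ be the orthogonal projection of $dv_0$ to $d\dot W^{1,2}$. Then $v=v_0-w$ is harmonic, and it is non-constant because $w\in L^{2n/(n-2)}$. By Lemma \ref{vanish}, $d^cv$ is closed, and so is exact on a large cross-section $S_R/\Gamma$ of the first end. But then
$$
(m-1)!\int_M|dv|^2d\mu=\int_Mdv_0\wedge d^cv\wedge\omega^{m-1}=\int_{S_R/\Gamma}d^cv\wedge\omega^{m-1}=0,
$$
which is a contradiction.
\end{proof}

\section{Harmonic Coordinates}\label{harmonic}

Lift $g$ to the universal cover of the end and interpolate with $\delta$ at some large radius. This gives a $\Gamma$-invariant metric on all of $\RR^n$, still called $g$, which is our K\"ahler metric near infinity and satisfies $|g-\delta|\leq\eps_0$ everywhere. The constant $\eps_0=\eps_0(n)$ will be fixed in this section.

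Harmonic coordinates for such a metric need not be bi-Lipschitz. However, they are nearly isometric on each ball after a linear transformation depending on the ball. This is an elementary analog of the transformation theorem in \cite{CJN}. For a matrix $T$, put $\KK(T)=\max(|T|,|T^{-1}|)$, using operator norms, with $\KK(T)=\infty$ if $T$ is singular.

\begin{prop}\label{coords}
There is a diffeomorphism $u:\RR^n\to\RR^n$ with $g$-harmonic components and $u(0)=0$, whose Jacobian matrix $A=Du$ has invertible means $A_B$, with $A_{B_1}=I$, and has the following properties.
\begin{enumerate}[{\rm(a)}]
\item $\eps(B):=\|A_B^{-1}A-I\|_{2,B}$ is at most $C\eps_0$, and tends to $0$ as $\langle B\rangle\to\infty$.
\item If $B\subset B'$ have radii $r$ and $r'$, then $\KK(A_B^{-1}A_{B'})\leq2(r'/r)^{1/8}$. If $r\geq1$, then also $\KK(A_B^{-1}A_{B'})\leq C_\eps(r'/r)^\eps$ for every $\eps>0$.
\item $\|\KK(A_B^{-1}A)\|_{q,B}\leq C_q$ for every $q<\infty$ and every $B$.
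\end{enumerate}
In particular, $\KK(A_B)\leq C_\eps\langle B\rangle^\eps$ when $r\geq1$, and $\KK(A)=O_*(1)$.
\end{prop}
\begin{proof}
For $v$ harmonic on $B$, set $E(v,B)=\|dv-(dv)_B\|_{2,B}$ and $\tau(B)=\|g-\delta\|_{4,B}$. Lemma \ref{local} and the Poincar\'e inequality give $\|dv\|_{4,\frac12B}\leq C\|dv\|_{2,B}$. Comparing $v$ with the Euclidean-harmonic function on $\frac12B$ having the same boundary values, we therefore obtain, for $\lambda\leq1/4$,
\begin{equation}\label{excess}
E(v,\lambda B)\leq C_0\lambda E(v,B)+C_0\lambda^{-n/2}\tau(B)\|dv\|_{2,B}.
\end{equation}
Fix $\lambda$ so that $4C_0\lambda\leq\lambda^{3/4}$, and let $e(B)=E(v,B)/|(dv)_B|$. If $e(B)\leq\frac12\lambda^{n/2}$, then $|(dv)_{\lambda B}|\geq\frac12|(dv)_B|$, and so
$$
e(\lambda B)\leq\tfrac12e(B)+C\tau(B).
$$
For small $\eps_0$, the condition $e\leq\frac12\lambda^{n/2}$ is thus inherited by $\lambda B$.

Let $u_R$ be harmonic on $B_R$ with boundary values $x$, so that $\|Du_R-I\|_{2,B_R}\leq C\eps_0$. Fix $B$, take $R$ large, and let $\lambda^{-k}B$ be the last of the dilates $\lambda^{-j}B$ contained in $B_R$. Its radius is at least $\lambda R/2$. Every non-zero linear combination $v$ of the components of $u_R$ therefore has $e(\lambda^{-k}B)\leq C\eps_0$, and hence
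\begin{equation}\label{iterate}
e(B)\leq C2^{-k}\eps_0+C\sum_{j\geq1}2^{-j}\tau(\lambda^{-j}B).
\end{equation}
So $u_R$ satisfies $\eps(B)\leq C\eps_0$. Now, for nested balls with $r'\leq2r$ we have $\KK(A_B^{-1}A_{B'})\leq1+C\eps(B')$. Along a chain of balls of doubling radii, this gives the first bound in (b) for $u_R$, on any fixed compact set once $R$ is large. Compose $u_R$ with an affine map so that $u_R(0)=0$ and $(Du_R)_{B_1}=I$. These maps are then bounded in $W^{1,2}_\loc$, and a subsequence converges smoothly on compact sets to a harmonic map $u$. Since $\tau(B)\to0$ as $\langle B\rangle\to\infty$, \eqref{iterate} gives (a). The second bound in (b) follows, because only boundedly many balls of the chain have radius between $1$ and any given number.

To prove (c) we use the stopping-time argument of John and Nirenberg \cite{JN}. By comparison with circumscribed balls, (a) also holds for cubes, and it suffices to prove (c) for cubes. Given a cube $Q$, consider the maximal dyadic subcubes $Q'$ with $|A_Q^{-1}A_{Q'}-I|>1/2$. They have total measure at most $2\eps(Q)|Q|$. Comparing each with its parent shows that $\KK(A_Q^{-1}A_{Q'})\leq4$, while $\KK(A_Q^{-1}A)\leq2$ almost everywhere off their union. If $\Theta(Q)$ is the mean over $Q$ of $\min(\KK(A_Q^{-1}A)^q,L)$, where $L<\infty$, it follows that
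\begin{equation}\label{stop}
\Theta(Q)\leq2^q+2\cdot4^q\,\eps(Q)\,\sup_{Q'}\Theta(Q').
\end{equation}
For $q=4n$ and small $\eps_0$ this gives $\sup\Theta\leq2^{q+1}$, and we let $L\to\infty$. In particular, $A$ is everywhere invertible, since near a singular point $x_0$ we would have $\KK(A)\geq c/|x-x_0|$. For general $q$, the cubes with $2\cdot4^q\eps(Q)>1/2$ all lie in one compact set, on which $\KK(A)$ is bounded. So $\Theta$ is bounded on these cubes independently of $L$, and \eqref{stop} again bounds $\sup\Theta$.

Finally, interpolation between (a) and the case $q=4n$ of (c) makes $\|A_B^{-1}A-I\|_{2n,B}$ uniformly small. With $B=B(x,|x-x'|)$, Morrey's inequality then gives
$$
\left|A_B^{-1}\big(u(x)-u(x')\big)-(x-x')\right|\leq\tfrac12|x-x'|.
$$
Thus $u$ is injective, and it is proper by (b). Hence it is a diffeomorphism.
\end{proof}

Let $\HH$ be the span of $u^1,\ldots,u^n$. Following the method of Avellaneda and Lin \cite{AL}, we now use $\HH$ as a substitute for the linear functions.

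\begin{lem}\label{campanato}
{\rm(i)} A harmonic function $v$ on $(\RR^n,g)$ with $dv=O_*(1)$ belongs to $\HH\oplus\RR$.

{\rm(ii)} Let $\eta=\eta_j\,du^j$ be co-closed near infinity, and suppose that $\eta$ and $d\eta$ are $O_*(\varrho^{-b})$. Then $\eta_j=O(\varrho^{-b+\eps})$ pointwise, for every $\eps>0$.
\end{lem}
\begin{proof}
For a co-closed $1$-form $\eta$ on $B$, set $X(B)=\min_{w\in\HH}\|\eta-dw\|_{2,B}$. We claim that
\begin{equation}\label{step}
X(\lambda B)\leq\lambda^{3/4}X(B)+Cr\|d\eta\|_{2,B}.
\end{equation}
We may assume that the minimum for $B$ is attained at $w=0$. Let $dv$ be the $L^2(B,g)$-projection of $\eta$ to the exact forms. Then $v$ is harmonic, $\|dv\|_{2,B}\leq2X(B)$, and $\|\eta-dv\|_{2,B}\leq Cr\|d\eta\|_{2,B}$ by the Poincar\'e inequality for forms. Choose $w\in\HH$ with $(dw)_{\lambda B}=(dv)_{\lambda B}$. By \eqref{excess} and (a),
$$
\|dv-dw\|_{2,\lambda B}\leq E(v,\lambda B)+E(w,\lambda B)\leq(2C_0\lambda+C\eps_0)X(B),
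$$
which proves \eqref{step} for small $\eps_0$.

In case (i), take $\eta=dv$. Then $X(B)\leq\lambda^{3k/4}X(\lambda^{-k}B)\to0$ for every $B$, which is the assertion.

In case (ii), put $B^k=B(a,\lambda^k)$ and $\Theta=\|\eta\|_{2,B^0}+\|d\eta\|_{2n,B^0}$. Since $\lambda^k\|d\eta\|_{2,B^k}\leq\lambda^{k/2}\Theta$, \eqref{step} gives $X(B^k)\leq C\lambda^{k/2}\Theta$. Write the minimizer on $B^k$ as $c_k\cdot u$. Then $|c_0A_{B^0}|\leq C\Theta$ and $|(c_k-c_{k-1})A_{B^k}|\leq C\lambda^{k/2}\Theta$, while $|A_{B^k}^{-1}|\leq C_\eps\lambda^{-k/8}|a|^\eps$ by (b). Since $c_k\to(\eta_j(a))$, summation gives $|\eta_j(a)|\leq C_\eps|a|^\eps\Theta$.
\end{proof}

By (i), the conditions $u(0)=0$ and $A_{B_1}=I$ determine $u$ uniquely. Hence $u$ is $\Gamma$-equivariant.

\section{Complex Asymptotics}\label{complex}

Nothing has been assumed about the behavior of $J$ at infinity. Nevertheless, it converges rapidly in harmonic coordinates, with no hypothesis on the curvature.

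\begin{prop}\label{Jdecay}
Write $J\,du^j=\mathbf J^j_k\,du^k$ near infinity. There is a constant matrix $\mathbf J_0$ such that $\mathbf J-\mathbf J_0=O(\varrho^{1-n+\eps})$ for every $\eps>0$, and $d\mathbf J=O_*(\varrho^{-n})$.
\end{prop}
\begin{proof}
Let $v\in\HH$, and let $\gamma$ be a $1$-form on $\RR^n$ equal to $d^cv$ near infinity. By Corollary \ref{decay}(i), $d\gamma=O_*(\varrho^{-n})$. The Euclidean codifferential of the Newtonian potential of $d\gamma$ is then a $1$-form $\eta_0=O_*(\varrho^{1-n})$ with $d\eta_0=d\gamma$. Write $\gamma-\eta_0=dw$. Since $d\star\gamma$ has compact support, it equals $d\star\eta_1$ for some $\eta_1=O(\varrho^{1-n})$. Now $\eta_1-\eta_0\in L^2$; let $dw_1$ be its projection to $d\dot W^{1,2}(\RR^n,g)$. Then $w-w_1$ is harmonic, and $dw_1=O_*(\varrho^{1-n})$ by Corollary \ref{decay}(ii). By Lemma \ref{campanato}(i), $d(w-w_1)=dv'$ for some $v'\in\HH$. Near infinity, the form
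$$
\eta=J\,dv-dv'=\eta_0+dw_1
$$
is co-closed, and both $\eta$ and $d\eta$ are $O_*(\varrho^{1-n})$. Lemma \ref{campanato}(ii) now proves the first claim.

In particular, $\mathbf J_0^2=-I$. Let $z^1,\ldots,z^m\in\HH\otimes\CC$ be complex-linear coordinates for $\mathbf J_0$, and set $\zeta^j=\partial z^j$, where $\partial$ refers to $J$. By what we have just shown, the $\zeta^j$ form a $(1,0)$-coframe near infinity, this coframe and its dual are $O_*(1)$, and
\begin{equation}\label{beltrami}
d\bar z^j=\bar\zeta^j+\beta^j_k\,\zeta^k,\qquad\beta=O(\varrho^{1-n+\eps}).
\end{equation}
Moreover, $d\zeta^j=\frac i2dd^cz^j$ is of type $(1,1)$, and is $O_*(\varrho^{-n})$. The $(1,1)$-part of the exterior derivative of \eqref{beltrami} reads
$$
\bar\partial\beta^j_k\wedge\zeta^k=-d\bar\zeta^j-\beta^j_k\,d\zeta^k,
$$
so $\bar\partial\beta=O_*(\varrho^{-n})$. But $d\beta-2\bar\partial\beta=i\,d^c\beta$ is co-closed. Lemma \ref{local}, applied on the balls $B(a,|a|/4)$, therefore gives $d\beta=O_*(\varrho^{-n})$. As $\mathbf J$ is a smooth function of $\beta$, the second claim follows.
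\end{proof}

Define $F$ on $\RR^n$ by $d\mu=e^F|du^1\wedge\cdots\wedge du^n|$, and note that $F=O_*(1)$. In holomorphic coordinates we would have $s=-\Delta F$, where $\Delta=\Div\operatorname{grad}$. Computing the connection form of the canonical bundle as in \cite{HL}, we find that this is nearly true here.

\begin{prop}\label{ricci}
There is a smooth $1$-form $\xi=O_*(\varrho^{-n})$ on $\RR^n$ such that, near infinity, $\theta=-\frac12J(dF+\xi)$ is a primitive of the Ricci form $\rho$. The function $\hat s$ on $\RR^n$ defined by
\begin{equation}\label{shat}
\hat s\,d\mu=-d\star(dF+\xi)
\end{equation}
equals $s$ near infinity, and if $s_-\in L^1$ then
\begin{equation}\label{total}
\int_{\RR^n}\hat s\,d\mu=2(n-1)|S^{n-1}|\,|\Gamma|\,\MM .
\end{equation}
\end{prop}
\begin{proof}
Let $\varphi=\zeta^1\wedge\cdots\wedge\zeta^m$. Then $d\varphi=\alpha\wedge\varphi$ for a $(0,1)$-form $\alpha=O_*(\varrho^{-n})$, and $F+\log|\varphi|^2$ is a smooth function of $\beta$. In the frame $\varphi$, the Chern connection has connection form $\alpha-\bar\alpha+\partial\log|\varphi|^2$ and curvature $i\rho$. The imaginary part $\theta$ of this form thus satisfies $d\theta=\rho$ and $\theta=-\frac12d^cF+O_*(\varrho^{-n})$. This defines $\xi$ near infinity, and we extend it arbitrarily.

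By \eqref{stars}, $\theta\wedge\omega^{m-1}=-\frac{(m-1)!}{2}\star(dF+\xi)$. Since $\rho\wedge\omega^{m-1}=\frac{(m-1)!}2s\,d\mu$, we get $\hat s=s$ near infinity, and
$$
\int_{B_R}\hat s\,d\mu=\frac2{(m-1)!}\int_{S_R}\theta\wedge\omega^{m-1}
$$
for large $R$. Averaging $\theta$ over $\Gamma$ does not change the last integral. If we extend the averaged form to a $1$-form $\theta'$ on $M$, then $\rho-d\theta'$ represents $2\pi\clubsuit(c_1)$. So, if $M_R$ is the region bounded by $S_R/\Gamma$,
$$
\int_{S_R/\Gamma}\theta'\wedge\omega^{m-1}=\frac{(m-1)!}2\int_{M_R}s\,d\mu-2\pi\langle\clubsuit(c_1),[\omega]^{m-1}\rangle .
$$
Since $|S^{n-1}|=2\pi^m/(m-1)!$, letting $R\to\infty$ gives \eqref{total}.
\end{proof}

The next lemma lets us estimate all the first derivatives of $g$ in terms of $dF$.

\begin{lem}\label{lie}
For $c\in\RR^n$, let $U=c^j\partial/\partial u^j$. There are a smooth $1$-form $\gamma_U=O_*(1)$ and a smooth $2$-form $\phi_U$ on $\RR^n$, both linear in $c$, such that $d\star(d\gamma_U-\phi_U)=0$ and
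$$
|\phi_U|\leq C|U||dF|+|c|\,e,\qquad|\mathscr L_Ug|\leq C|d\gamma_U|+|c|\,e .
$$
Here $e=O_*(\varrho^{-n})$ is locally bounded and independent of $c$.
\end{lem}
\begin{proof}
Near infinity, set $\gamma_U=U\lrcorner\,\omega$, so that $\sigma=d\gamma_U=\mathscr L_U\omega$. Proposition \ref{Jdecay} says that $\mathscr L_UJ=O_*(\varrho^{-n})$. Differentiating $g=\omega(\cdot,J\cdot)$ gives the second inequality. Differentiating $\omega(J\cdot,J\cdot)=\omega$ bounds $\sigma^{2,0}$ by $C|\mathscr L_UJ|$, and the trace of $\sigma$ is determined by $\mathscr L_U\omega^m=(UF)\,\omega^m$. Define $\phi_U$ by
$$
\star\phi_U=\star\sigma+\sigma\wedge\frac{\omega^{m-2}}{(m-2)!}.
$$
Then $d\star(\sigma-\phi_U)=0$. By \eqref{stars}, the primitive $(1,1)$-part of $\sigma$ does not contribute to $\phi_U$, so the first inequality holds too. Finally, for $c$ in a basis, extend these forms to $\RR^n$, and restore the equation by a compactly supported correction to $\phi_U$, as in \S\ref{hodge}.
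\end{proof}

\section{Fall-Off and Coordinate Invariance}\label{falloff}

In this section and the next we assume that $s_-\in L^1$, and $p$ denotes an arbitrary exponent with $1<p<n/(n-1)$. If $e=O_*(\varrho^{-n})$ is locally bounded, then there is an $\eps_p>0$ such that
\begin{equation}\label{negligible}
\|e\|_{p,B}\leq Cr^{1-n}\langle B\rangle^{-\eps_p}\qquad\mbox{for all }B=B(a,r),\ r\geq1 .
\end{equation}
Indeed, the left side is $O(|a|^{-n+1/2})$ if $|a|\geq2r$, and it is always $O(r^{-n/p})$ because $e\in L^p(\RR^n)$. This will dispose of all our error terms.

Consider any sequence of balls $B^i=B(a_i,r_i)$ with $r_i\to\infty$, and the two charts
$$
x_i=\frac{x-a_i}{r_i},\qquad y_i=A_{B^i}^{-1}\,\frac{u-u(a_i)}{r_i}.
$$
By Proposition \ref{coords}, for every $q<\infty$ the transition maps $x_i\mapsto y_i$ converge to the identity in $W^{1,q}_\loc$, and the inverses of their Jacobian matrices are bounded in $L^q_\loc$. These diffeomorphisms of $\RR^n$, and hence also their inverses, therefore converge locally uniformly to the identity. By H\"older's inequality, a local $L^p$ or $W^{1,p}$ bound in either chart gives one in the other, for any smaller exponent.

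Let $g_i$ be the matrix of $r_i^{-2}g$ in the chart $y_i$. Then $g_i^{\pm1}\to I$ in every $L^q_\loc$, and $F_i=\log\sqrt{\det g_i}$ differs from $F$ by a constant. Since the chart is harmonic, \eqref{shat} and \eqref{negligible} give
\begin{equation}\label{weak}
\int\chi(y_i)\,\hat s\,d\mu=-r_i^{n-2}\int F_i\;g_i^{jk}\chi_{,jk}\sqrt{\det g_i}\;dy+o(1)
\end{equation}
for every $\chi\in C_c^\infty(\RR^n)$. Take $a_i=0$, and take $\chi\geq0$ equal to $1$ on $B_2$. As $F_i\to0$ in $L^2_\loc$ and $\hat s_-\in L^1$, we conclude that
\begin{equation}\label{growth}
\int_{B_R}|\hat s|\,d\mu=o(R^{n-2}).
\end{equation}
In particular, for every ball $B$ we can define the finite number
$$
N(B)=1+\sup_{t\geq1}\ t^{\frac32-n}\int_{tB}|\hat s|\,d\mu .
$$
The following is our central estimate.

\begin{prop}\label{blowdown}
Let $N_i\geq N(B^i)$, and suppose that $\kappa_i:=N_ir_i^{2-n}\to0$. After composing the $y_i$ with linear maps which tend to $I$, and which commute with $\Gamma$ if $a_i=0$, we have
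$$
g_i=I+\kappa_ih_i,\qquad\mbox{with $h_i$ bounded in }W^{1,p}_\loc(\RR^n).
$$
Along a subsequence, $h_i$ converges weakly to some $h$, and the measures $N_i^{-1}(y_i)_*(\hat s\,d\mu)$ converge weakly on compact sets to some $\nu$. If $f=\frac12\tr h$, then, with respect to the Euclidean metric,
\begin{equation}\label{linear}
\Div h=df,\qquad-\Delta f=\nu .
\end{equation}
\end{prop}
\begin{proof}
We drop the index $i$ for the moment. Convolving $\hat s\,d\mu$ with the gradient of the Newtonian kernel produces a smooth $1$-form $\phi$ with $d\star\phi=-\hat s\,d\mu$. Since $|x|^{1-n}\in L^p_\loc$, it satisfies
$$
\|\phi\|_{p,tB}\leq C\sum_{k\geq1}(2^ktr)^{1-n}\int_{2^ktB}|\hat s|\,d\mu\leq CNr^{1-n}t^{-1/2}
$$
for $t\geq1$. Now $d\star(dF+\xi-\phi)=0$, so Lemma \ref{global} and \eqref{negligible} give
\begin{equation}\label{dF}
\|dF\|_{p,1/2;B}\leq CNr^{1-n}.
\end{equation}

The vector fields $U_j=r^{-1}\partial/\partial y^j$ are of the type considered in Lemma \ref{lie}. By Proposition \ref{coords}, they have $|c|\leq C_\eps\langle B\rangle^\eps$ and $\|U_j\|_{q,tB}\leq C_qt^{1/4}$. Using \eqref{dF} with a slightly larger exponent, H\"older's inequality, and \eqref{negligible}, we find that
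$$
\big\|\,|\phi_{U_j}|+1_{\mathbf K}|d\gamma_{U_j}|\,\big\|_{p,1/4;B}\leq CNr^{1-n}.
$$
Lemmas \ref{global} and \ref{lie} now give the same bound for $\mathscr L_{U_j}g$. But
$$
\frac{\partial}{\partial y^\ell}\,g(U_j,U_k)=r\,(\mathscr L_{U_\ell}g)(U_j,U_k).
$$
Since $p$ was arbitrary, H\"older's inequality shows that $Dg_i=O(\kappa_i)$ in $L^p_\loc$. By the Poincar\'e inequality, $g_i$ then differs from its mean $\bar g_i$ over the unit ball by $O(\kappa_i)$ in $W^{1,p}_\loc$. Replacing $y_i$ by $\bar g_i^{1/2}y_i$ proves the first assertion.

The measures have locally bounded total variation by the choice of $N_i$, so the required subsequence exists. Let $\Psi$ be a smooth function on positive-definite matrices whose derivative is bounded by a multiple of a power of $\KK$. Then $(\Psi(g_i)-\Psi(I))/\kappa_i$ is bounded in $W^{1,p}_\loc$, again by H\"older's inequality. Identifying its limit almost everywhere, we get
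\begin{equation}\label{chain}
\frac{\Psi(g_i)-\Psi(I)}{\kappa_i}\longrightarrow D\Psi_I(h)\quad\mbox{weakly in $W^{1,p}_\loc$ and strongly in $L^p_\loc$.}
\end{equation}
Apply this to the equation $(\sqrt{\det g_i}\,g_i^{jk})_{,k}=0$, which says that $y_i$ is harmonic, and to \eqref{weak} divided by $N_i$. The result is \eqref{linear}.
\end{proof}

When $s\in L^1$, we always take $N_i=N:=1+\int|\hat s|\,d\mu$. If $-a_i/r_i\to c\in\RR^n$, then \eqref{total} shows that $\nu$ is the point mass
\begin{equation}\label{dirac}
\nu=2(n-1)|S^{n-1}|\,|\Gamma|\,\MM\,N^{-1}\,\delta_c ,
\end{equation}
while $\nu=0$ if $|a_i|/r_i\to\infty$.

\begin{proof}[Proof of Theorem \ref{B}]
Take $a_i=0$. The chart constructed above at scale $r$ has the form $y=T_ru/r$. Since the sequence $r_i$ was arbitrary, the bounds of Proposition \ref{blowdown} hold uniformly for all large $r$. For $r\leq r'\leq2r$ we have $T_{r'}T_r^{-1}\to I$, and both of the flat metrics $|T_r\,du|^2$ and $|T_{r'}du|^2$ approximate $g$ in the mean on $\{|y|<1\}$, with relative error $O(r^{2-n})$. They therefore agree with each other to this relative order. Summing over dyadic scales, we see that
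$$
T_r^tT_r=G+O(r^{2-n})
$$
for a positive-definite matrix $G$ which commutes with $\Gamma$.

Put $z=G^{1/2}u$. Then $z/r$ differs from $y$ by a linear map lying within $O(r^{2-n})$ of $\mathbf O(n)$. So, if $g_{jk}$ now denotes the metric in the chart $z$, the tensors $h^r(y)=r^{n-2}(g_{jk}(ry)-\delta_{jk})$ are bounded in $W^{1,p}_\loc$. This gives the bound on $g_{jk,\ell}$. Since $|z|=\varrho^{1+o(1)}$, Proposition \ref{Jdecay} gives the bound on $J-J_0$. The constant structure $J_0$ is orthogonal, because $g\to\delta$ in the mean.

Let $h$ be any weak limit of the $h^r$. For $t\geq1$ we have $\|h^r\|_{p,B_t}=t^{2-n}\|h^{tr}\|_{p,B_1}$, so $h$ decays in the mean at infinity. By \eqref{linear}, \eqref{dirac}, and Liouville's theorem,
$$
\tfrac12\tr h=b\,|y|^{2-n},\qquad b=\frac{2m-1}{m-1}\,|\Gamma|\,\MM .
$$
Because $J-J_0=o(|z|^{2-n})$, the tensor $h$ is $J_0$-Hermitian, and $\sigma=h(J_0\cdot,\cdot)$ is the limit of the correspondingly rescaled forms $\omega-\omega_0$ away from the origin. Thus $\sigma$ is closed away from the origin, and hence everywhere, since it lies in $W^{1,p}_\loc$. The closed $(1,1)$-form $\frac b4\,d(|y|^{2-n}J_0\,d|y|^2)$ has the same trace as $\sigma$. Their difference is closed and primitive, hence harmonic, and it decays, so it is zero. All limits therefore agree, and the expansion follows.
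\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Carry out our constructions starting from the given chart $x$. Take $a_i=0$ and any $r_i\to\infty$, and pass to a subsequence as in Proposition \ref{blowdown}. Let $G_i$ be the matrix of $r_i^{-2}g$ in the chart $x_i$. The quantity to be computed is
$$
\frac{r_i^{n-2}\,\ell(G_i-I)}{2(n-1)|S^{n-1}||\Gamma|},\qquad\mbox{where}\quad\ell(k)=\int\chi(|x|)\,(\Div k-d\tr k)\Big(\frac x{|x|}\Big)\,dx .
$$
Fix an annulus containing the support of $\chi(|x|)$. Integration by parts shows that $\ell$ is continuous in the $L^1$ norm on this annulus. Moreover, $\ell(Dv+Dv^t)=0$ for every vector field $v$, since $v_{k,jj}-v_{j,jk}$ is co-exact and so has no flux through spheres.

Let $Y_i=\partial y_i/\partial x_i$, so that
$$
G_i=Y_i^tY_i+\kappa_ik_i,\qquad k_i=Y_i^t\,h_i(y_i)\,Y_i .
$$
On the annulus, $k_i$ is bounded in $L^p$. It converges to $h$ in $L^1$, as one sees by approximating $h$ by continuous tensors. Also, $\kappa_ik_i\to0$ in every $L^q$. So $\|\kappa_ik_i\|_{L^2}^2=o(\kappa_i)$ by H\"older's inequality. Our hypothesis says that $\|G_i-I\|_{L^2}^2=o(\kappa_i)$. Since $\det Y_i>0$, it follows that
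$$
\|\operatorname{dist}(Y_i,\mathbf{SO}(n))\|_{L^2}^2\leq C\|Y_i^tY_i-I\|^2_{L^2}=o(\kappa_i).
$$
The rigidity theorem of Friesecke, James, and M\"uller \cite{FJM} states that, on a bounded Lipschitz domain, the $L^2$ distance from a Jacobian matrix $Y$ to some constant rotation is at most $C\|\operatorname{dist}(Y,\mathbf{SO}(n))\|_{L^2}$. Hence $Y_i=O_i(I+Dv_i)$, with $O_i\in\mathbf{SO}(n)$ and $\|Dv_i\|_{L^2}^2=o(\kappa_i)$. Consequently,
$$
G_i-I=Dv_i+Dv_i^t+\kappa_ih+o(\kappa_i)\qquad\mbox{in }L^1,
$$
and $r_i^{n-2}\ell(G_i-I)\to N\ell(h)$. By \eqref{linear}, $\Div h-d\tr h=-df$, so $\ell(h)=\nu(\{0\})$. The result now follows from \eqref{dirac}.
\end{proof}

\section{The Mass Formula}\label{massformula}

We continue in the setting of Proposition \ref{blowdown}. Let $P_i$ and $V_i$ denote perimeter and volume with respect to $r_i^{-2}g$, and define the isoperimetric deficit
$$
\FF_i(E)=P_i(E)-n|B_1|^{1/n}\,V_i(E)^{1-1/n}.
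$$
Because the metric is only controlled in the mean, an arbitrary hypersurface might concentrate where $h_i$ is large. We rule this out by a selection argument of the kind introduced by Cicalese and Leonardi \cite{CL}. In the next lemma, sets are viewed in the chart $x_i$, and $|\cdot|$ is Lebesgue measure there.

\begin{lem}\label{select}
Let $\Omega_i$ be bounded sets of finite perimeter with $|\Omega_i\triangle B_1|\to0$ and $\limsup\FF_i(\Omega_i)\leq0$. Then, for large $i$, there are sets $E_i\subset B_2$ with $|E_i\triangle B_1|\to0$ and $\FF_i(E_i)\leq\FF_i(\Omega_i)$, whose perimeter in any ball of radius $t$ is at most $Ct^{n-1}$.
\end{lem}
\begin{proof}
Outside a ball $D_i$ whose radius tends to zero, the metrics converge uniformly to $\delta$. The Euclidean isoperimetric inequality for $E\cup D_i$ therefore gives $\FF_i(E)\geq-o(1)(1+|E|)$, uniformly in $E$. Let $E_i$ minimize
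$$
\FF_i(E)+|E\triangle\Omega_i|
$$
among the subsets of some ball containing $\Omega_i$. A minimizer exists by compactness and lower semi-continuity. Comparison with $\Omega_i$ shows that $\FF_i(E_i)\leq\FF_i(\Omega_i)$ and $|E_i\triangle\Omega_i|\leq o(1)(1+|E_i|)$. Thus $|E_i\triangle B_1|\to0$.

For $E'\subset E_i$, minimality now gives $P_i(E_i)\leq P_i(E')+C|E_i-E'|$. Taking $E'=E_i-B(x,t)$ proves the perimeter bound. Next take $E'=E_i\cap B_t$, and let $v(t)=|E_i-B_t|$. The isoperimetric inequality for $E_i-B_t$ yields $v^{1-1/n}\leq C|v'|+Cv$ for almost every $t$. Since $v(1)\to0$, we get $(v^{1/n})'\leq-c<0$ for $t\geq1$, as long as $v>0$. Hence $v(2)=0$ for large $i$.
\end{proof}

\begin{prop}\label{gamma}
Along the subsequence of Proposition \ref{blowdown}, set $\Lambda=\frac14\int_{B_1}(1-|y|^2)\,d\nu$. Then
$$
\lim\ \kappa_i^{-1}\FF_i(\{|y_i|<1\})=-\Lambda,\qquad\liminf\ \kappa_i^{-1}\FF_i(\Omega_i)\geq-\Lambda,
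$$
for any bounded sets $\Omega_i$ of finite perimeter with $|\Omega_i\triangle B_1|\to0$ in the chart $x_i$.
\end{prop}
\begin{proof}
We work in the chart $y_i$. On a hypersurface with Euclidean unit normal $\nn$, the area element of $g_i$ is $|W_i\nn|\,d\mathfrak a_E$, where $W_i=\sqrt{\det g_i}\;g_i^{-1/2}$. By \eqref{chain}, both $(W_i-I)/\kappa_i$ and $w_i:=(I-W_i^{-1})/\kappa_i$ converge to
$$
w=fI-\tfrac12h
$$
weakly in $W^{1,p}_\loc$. For any matrix $T$, any unit vector $\nn$, and $1\leq p_1\leq2$, we have
\begin{equation}\label{taylor}
\big|\,|\nn+T\nn|-1-T(\nn,\nn)\,\big|\leq C|T|^{p_1}.
\end{equation}
By compactness of the trace map $W^{1,p}(B_1)\to L^p(S_1)$, the first limit therefore exists, and equals
\begin{equation}\label{variation}
\int_{S_1}w(\nn,\nn)\,d\mathfrak a_E-(n-1)\int_{B_1}f\,dy .
\end{equation}
Now \eqref{linear} and the divergence theorem give
$$
\int_{S_1}h(\nn,\nn)\,d\mathfrak a_E=\int_{B_1}(2f+y\cdot Df)\,dy,\qquad\int_{S_1}f\,d\mathfrak a_E=\int_{B_1}(nf+y\cdot Df)\,dy .
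$$
So \eqref{variation} equals $\frac12\int_{B_1}y\cdot Df\,dy$. Testing $-\Delta f=\nu$ against $(1-|y|^2)_+$ shows that this is $-\Lambda$.

For the second assertion, we may pass to a subsequence realizing the lower limit, and assume that $\FF_i(\Omega_i)\leq C\kappa_i$. We may then replace $\Omega_i$ by the sets $E_i$ of Lemma \ref{select}. These converge to $B_1$ in measure in the chart $y_i$ as well. Let $\alpha_i$ be the $g_i$-area measure on the reduced boundary of $E_i$.

By \cite{MZ}, a measure that gives mass at most $Ct^{n-1}$ to every ball of radius $t$ satisfies $\int|\psi|\,d\alpha\leq C'\int|D\psi|\,dx$ for all $\psi\in C^1_c(\RR^n)$. Apply this in the chart $x_i$ to a cut-off of $|\varphi|^{p_1}$, where $1<p_1<p$, and pass to the chart $y_i$ using H\"older's inequality. This gives
\begin{equation}\label{trace}
\int|\varphi|^{p_1}d\alpha_i\leq C\,\|\varphi\|_{L^p(B_3)}^{p_1-1}\,\|\varphi\|_{W^{1,p}(B_3)}
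\end{equation}
for all smooth $\varphi$, uniformly in $i$. In particular, $\int|w_i|^{p_1}d\alpha_i$ is bounded.

Set $\hat\nn=W_i\nn/|W_i\nn|$, so that
\begin{equation}\label{normals}
\nn\,d\mathfrak a_E=(\hat\nn-\kappa_iw_i\hat\nn)\,d\alpha_i .
\end{equation}
Let $P_0$ and $V_0$ be Euclidean perimeter and volume in the chart $y_i$. By \eqref{taylor} and \eqref{chain},
\begin{align*}
P_i(E_i)&=P_0(E_i)+\kappa_i\int w_i(\hat\nn,\hat\nn)\,d\alpha_i+O(\kappa_i^{p_1}),\\
V_i(E_i)&=V_0(E_i)+\kappa_i\int_{B_1}f\,dy+o(\kappa_i).
\end{align*}
The Euclidean deficit of $E_i$ is non-negative. In view of \eqref{variation}, it thus only remains to show that
\begin{equation}\label{lastlimit}
\int w_i(\hat\nn,\hat\nn)\,d\alpha_i\longrightarrow\int_{S_1}w(\nn,\nn)\,d\mathfrak a_E .
\end{equation}
Since $\FF_i(E_i)\leq C\kappa_i$, the above expansions show that $P_0(E_i)\to P_0(B_1)$. By Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}, convergence in measure together with convergence of perimeters implies the convergence of boundary integrals of continuous functions of $(y,\nn)$. Together with \eqref{normals}, this proves \eqref{lastlimit} with both $w_i$ and $w$ replaced by any fixed smooth $\bar w$. Now let $\bar w$ approximate $w$ in $W^{1,p}(B_3)$. For large $i$, the difference $w_i-\bar w$ is bounded in $W^{1,p}$ and small in $L^p$, so \eqref{trace} completes the proof.
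\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
There is only one end, by Proposition \ref{oneend}. Sets containing a large fixed compact subset of $M$ correspond to $\Gamma$-invariant subsets $\Omega$ of $(\RR^n,g)$ containing a large ball. This correspondence preserves the area radius $r$, and multiplies volumes by $|\Gamma|$, up to an additive constant. So if $\tilde\mm(\Omega)$ is computed in $(\RR^n,g)$, with trivial group, then $\tilde\mm=|\Gamma|\,\mm+O(r^{-2})$.

Let $r_V$ be the radius of the Euclidean ball with the same volume as $\Omega$. Then
$$
\tilde\mm(\Omega)=\frac{2(r_V^n-r^n)}{nr^2},\qquad\FF_i(\Omega)=|S^{n-1}|\,\frac{r^{n-1}-r_V^{n-1}}{r_i^{n-1}}.
$$
For a sequence of sets along which $r/r_i$ and $r_V/r_i$ tend to $1$, we thus have
\begin{equation}\label{convert}
\tilde\mm(\Omega_i)=-(1+o(1))\,\frac{2N_i}{(n-1)|S^{n-1}|}\;\frac{\FF_i(\Omega_i)}{\kappa_i}.
\end{equation}

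First suppose that $s\in L^1$. Take $a_i=-r_ic$, where $|c|<1$, and where $c=0$ if $\Gamma\neq\{1\}$. The sets $\{|y_i|<1\}$ are then $\Gamma$-invariant and exhaust $\RR^n$. By Proposition \ref{gamma}, \eqref{dirac}, and \eqref{convert}, the corresponding subsets of $M$ have $\mm\to(1-|c|^2)\MM$. Hence $\mm_\iso\geq\MM$ in all cases, and $\mm_\iso\geq\max(\MM,0)$ if $\Gamma$ is trivial.

Conversely, let $\Omega_i$ be any $\Gamma$-invariant exhaustion, with area radii $r_i\to\infty$. Passing to a subsequence, we may assume that $\tilde\mm(\Omega_i)$ tends to its upper limit, and that this is not $-\infty$. Then $\liminf r_V/r_i\geq1$. By \eqref{czero}, the volumes and perimeters of the $\Omega_i$ are asymptotic to their Euclidean values in the chart $x$. So $r_V/r_i\to1$, and the Euclidean isoperimetric ratio of $\Omega_i$ tends to that of a ball. By the stability of the isoperimetric inequality \cite{FMP}, there are points $a_i$ with
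$$
|\Omega_i\triangle B(a_i,r_i)|=o(r_i^n).
$$
After passing to a further subsequence, $-a_i/r_i$ tends to some $c\in\RR^n\cup\{\infty\}$. If $\gamma\in\Gamma$ is non-trivial, invariance gives $|\gamma a_i-a_i|=o(r_i)$, and so $c=0$, because $\gamma-I$ is invertible. Proposition \ref{gamma} and \eqref{convert} now give
$$
\lim\tilde\mm(\Omega_i)\leq|\Gamma|\,(1-|c|^2)_+\,\MM ,
$$
which is the required upper bound.

Finally, suppose that $s\notin L^1$, so that $\MM=+\infty$. By \eqref{growth}, the function $R^{\frac32-n}\int_{B_R}|\hat s|\,d\mu$ tends to zero. There are therefore radii $R_i\to\infty$ at which it attains its maximum over $[R_i,\infty)$. Take $B^i=B(0,2R_i)$ and $N_i=N(B^i)$. Then
$$
\int_{B_{R_i}}|\hat s|\,d\mu\leq N_i\leq1+2^n\int_{B_{R_i}}|\hat s|\,d\mu ,
$$
so $N_i\to\infty$, while $\kappa_i\to0$ by \eqref{growth}. Since $\hat s_-\in L^1$, the limit measure $\nu$ is non-negative, and $\nu(B_{3/4})\geq2^{-n}$. Thus $\Lambda>0$, and \eqref{convert} shows that $\tilde\mm(\{|y_i|<1\})\to+\infty$.
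\end{proof}

\begin{rmk}
As a check on the constants, consider the Burns metric $\omega=\frac i2\partial\bar\partial(|z|^2+b\log|z|^2)$ on the blow-up of $\CC^2$. It is scalar-flat, with an exceptional curve of area $\pi b$, so $\MM=b/3$. The region $|z|^2+b<t$ has volume $\pi^2(t^2-b^2)/2$ and boundary area $2\pi^2t\sqrt{t-b}$, and these do indeed give $\mm\to b/3$.
\end{rmk}

\section{The Positive Mass Theorem}\label{positive}

Hein and LeBrun derive their Penrose inequality from a holomorphic map to $\CC^m$, which they obtain by compactifying $M$. In our setting, Hodge theory produces this map directly.

\begin{prop}\label{map}
Every $C^0$-AE K\"ahler manifold admits a proper holomorphic map $\Phi:M\to\CC^m$ of degree one which is a biholomorphism outside a compact set.
\end{prop}
\begin{proof}
First observe that, by Morrey's inequality on dyadic annuli, any function whose differential is $O_*(\varrho^{1-n})$ has a limit at infinity.

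Extend the functions $z^j$ of \eqref{beltrami} smoothly from a neighborhood of infinity to all of $M$. Their Laplacians have compact support, so there are $w^j\in\dot W^{1,2}$ for which $\Phi^j=z^j-w^j$ is harmonic. By Corollary \ref{decay}(ii), $dw^j=O_*(\varrho^{1-n})$, and in particular $w^j$ is bounded. Lemma \ref{vanish} shows that $dd^c\Phi^j=0$. Thus $\partial\bar\Phi^j$ is a closed holomorphic $1$-form, and it is $O_*(\varrho^{1-n})$ by \eqref{beltrami}. On the simply connected end it therefore equals $d\psi$, where $\psi$ is holomorphic and tends to $0$ at infinity.

We claim that $\psi$ vanishes. Let $H\in\dot W^{1,2}(\RR^n,g)$ solve $-\Delta H=\chi$ for some non-negative bump function $\chi\not\equiv0$. As above, $H\to0$ at infinity, and so $H>0$. Fix a large $R$. For each $t>0$ the function $|\psi|^t$ is subharmonic, so
$$
|\psi|^t\leq\big(\max_{S_R}|\psi|\big)^t\,\frac{H}{\min_{S_R}H}
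$$
outside $B_R$. Letting $t\to0$ shows that $\psi=0$ wherever $H<\min_{S_R}H$. By analytic continuation, $\partial\bar\Phi^j\equiv0$, and $\Phi$ is holomorphic.

Near infinity, $\Phi$ differs from the diffeomorphism $z$ by a bounded map. It is therefore proper and of degree $\pm1$, and the sign is positive because $\Phi$ is holomorphic. The fiber over a distant point is a compact analytic subset of the end, and is finite because $\omega$ is exact there. Each of its points contributes positively to the degree, so it is a single point. Thus $\Phi$ is bijective, and hence biholomorphic, over the exterior of a ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
As in \cite{HL}, let $\sum n_jD_j$ be the zero divisor of $d\Phi^1\wedge\cdots\wedge d\Phi^m$. It is compact by Proposition \ref{map}, and so is Poincar\'e dual to $-\clubsuit(c_1)$. If it is zero, then $\Phi$ is a proper local biholomorphism of degree one, and $M\cong\CC^m$. Since $\omega^{m-1}/(m-1)!$ restricts to the volume form of each $D_j$,
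$$
\MM=\frac{(m-1)!}{(2m-1)\pi^{m-1}}\sum_jn_j\Vol(D_j)+\frac{(m-1)!}{4(2m-1)\pi^m}\int_Ms\,d\mu .
$$
This is non-negative, and so equals $\mm_\iso$ by Theorem \ref{A}. The inequality and its equality case follow.

If $\mm_\iso=0$, then $s\equiv0$ and $M\cong\CC^m$. The Ricci form is then primitive. Since $H^2_c(M)=0$, the form $\theta$ of Proposition \ref{ricci} agrees near infinity with a global $1$-form $\gamma$ satisfying $d\gamma=\rho$. By \eqref{dF}, Lemma \ref{vanish} applies to $\gamma$, and so $\rho=0$. But \eqref{czero} makes the asymptotic volume ratio equal to $1$, so $(M,g)$ is Euclidean by the rigidity case of the Bishop-Gromov inequality. The converse is the classical isoperimetric inequality.
\end{proof}

\appendix
\makeatletter
\def\@seccntformat#1{Appendix\ \csname the#1\endcsname :\quad}
\makeatother

\section{Sharpness of the Hypotheses}

Here we supply the three examples mentioned in the introduction. All of them live on $\CC^m$.

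\medskip\noindent{\bf No pointwise fall-off.}
Fix a non-zero real $\varphi\in C_c^\infty(B_1)$. For small $t>0$, the K\"ahler form $\omega_0+t\,dd^c\varphi$ has scalar curvature $-t\Delta^2\varphi+O(t^2)$, and so is not flat. Choose such numbers $t_j$ with $\sum t_j<\infty$. By the Arzel\`a-Ascoli theorem, there are $d_j>0$, with $d_j\to0$, such that no chart on $B_1$ brings the $j^{\rm th}$ metric uniformly within $d_j$ of $\delta$. Now place these perturbations in disjoint unit balls, centered at points $a_j$ with $|a_j|\geq e^{1/d_j}$. The resulting K\"ahler metric is $C^0$-AE and has $s\in L^1$. A chart with $g-\delta=O(\varrho^{-\tau})$, $\tau>0$, would give $d_j\leq Ce^{-\tau/d_j}$, which is impossible.

\medskip\noindent{\bf The threshold in Theorem \ref{C}.}
This is the example of Denisov and Solov'ev; see \cite{bartnik}. Pull back the flat metric by $x\mapsto\phi(\varrho)x$, where $\phi=1+b\varrho^{1-m}$ and $b\neq0$. Then $g-\delta=O(\varrho^{1-m})$, and the ADM integrand is $(n-1)\varrho\,(\phi')^2$. Thus $\mm_\varrho=\frac12(m-1)^2b^2$ for all large $\varrho$, although $\MM=0$.

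\medskip\noindent{\bf The hypothesis on $s_-$.}
The only other case in which \eqref{formula} makes sense is when $\int s\,d\mu=-\infty$. The conclusion of Theorem \ref{A} can then fail completely.

\begin{prop}
For each $m\geq2$, there is a $C^0$-AE K\"ahler metric on $\CC^m$ with $s\leq0$ and $\mm_\iso=+\infty$.
\end{prop}
\begin{proof}
Call a form $\beta$ {\em $\tau$-small} where $|D^k\beta|\leq\tau(1+\varrho)^{-k}$ for $k\leq2$, and put $[\varphi]=\sum_{k=2}^4(1+\varrho)^{k-4}|D^k\varphi|$. The scalar curvature has the form $a(\omega)D^2\omega+b(\omega)(D\omega,D\omega)$. Hence, wherever $\omega'-\omega_0$ and $dd^c\varphi$ are $\tau$-small, with $\tau$ small,
\begin{equation}\label{perturb}
\left|s(\omega'+dd^c\varphi)-s(\omega')+\Delta^2\varphi\right|\leq C\tau[\varphi].
\end{equation}
Say that $\varphi$ has a {\em good tail} if $\Delta^2\varphi\geq c\varrho^{-3}$ and $[\varphi]\leq C\varrho^{-3}$ for large $\varrho$, with $c>0$.

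Let $\psi$ be the smooth radial function that vanishes on $B_1$ and solves $\Delta^2\psi=\varrho^{-3}e^{-1/(\varrho-1)}$ outside it. Integrating this equation shows that $[\psi]\leq C\Delta^2\psi$ on $B_2$, and that $\psi-c\varrho^2$ has a good tail for some $c>0$. For small $\eps$, the form $\omega_0+\eps\,dd^c\psi$ therefore has $s<0$ for $\varrho\geq2$. Next, take a Ricci-flat K\"ahler metric with non-zero curvature at some point, such as the product of the Eguchi-Hanson metric with $\CC^{m-2}$. Magnifying it about that point and cutting off its potential gives an arbitrarily small $\phi\in C_c^\infty(B_3)$, with $dd^c\phi(0)=0$, such that $\omega_0+dd^c\phi$ is Ricci-flat on $B_2$ and not flat at $0$. Set
$$
\beta=dd^c(\phi+\eps\psi).
$$
Given $\tau$, if we choose first $\eps$ and then $\phi$ small enough, then $\beta$ is $\tau$-small and $s(\omega_0+\beta)\leq0$; on $B_2$ this follows from \eqref{perturb}. By Bishop's comparison theorem, a small geodesic ball $\Omega$ of radius $t$ about $0$ has area radius $r<t$ and $\Vol(\Omega)\geq\frac tn\Vol(\partial\Omega)$. Thus $\mm(\Omega)>0$.

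We now construct K\"ahler forms $\omega_j=\lambda_j\omega_0+dd^c\varphi_j$ with $s<0$, where $\varphi_j$ has a good tail. Start with $\lambda_1=1$ and $\varphi_1=-\eps(1+\varrho^2)^{1/2}$, where $\eps$ is small. This works by \eqref{perturb}, because $\Delta^2\varphi_1\geq\eps(n-1)(n-3)(1+\varrho^2)^{-3/2}$. Given $\omega_j$, put $\omega_{j+1}=\omega_j+\lambda_j\beta_R$, where the coefficients of $\beta_R$ at $x$ are those of $\beta$ at $x/R$. If $\tau\leq2^{-j-2}$ is small enough, then \eqref{perturb}, with $\omega'=\omega_0+\beta_R$ and $\varphi=\varphi_j/\lambda_j$, shows that $s(\omega_{j+1})<0$ outside a ball which is independent of $R\geq1$. As $R\to\infty$, $\beta_R$ tends to zero smoothly on compact sets, so $s(\omega_{j+1})<0$ everywhere for large $R$. Moreover, $\mm(R\Omega)$ grows like $R^{n-2}$. So we can also arrange that $\Omega_j=R\Omega$ contains $B_j$ and has $\mm(\Omega_j)>j$.

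If the radii $R$ increase fast enough, the $\omega_j$ converge smoothly on compact sets, and $\mm(\Omega_j)\geq j$ in the limit. The convergence is also uniform on $\CC^m$, so the limit is a K\"ahler form which tends to a constant multiple of $\omega_0$ at infinity.
\end{proof}

\end{document}
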